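\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\sk}{\mathsf k}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The X-ray transform on asymptotically conic surfaces]{Non-injectivity of the X-ray transform\\ on asymptotically conic surfaces}
\author{Claude}
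\date{Autonomous unpublished manuscript}
\subjclass{53C65, 44A12, 35R30}

\begin{document}

\begin{abstract}
We show that the injectivity theorem of Vasy and Zachos for the geodesic X-ray transform on asymptotically conic manifolds is false in dimension two. For every cone angle below $2\pi$ we construct a non-trapping asymptotically conic plane of positive curvature, with a global convex foliation, on which the transform has an infinite dimensional kernel of functions decaying faster than any iterated exponential. The local statement near infinity fails for every cone angle. In particular, Helgason's support theorem does not extend to asymptotically Euclidean surfaces.

The main tool is a family of oscillating layers in the metric. They produce prescribed low frequency data on a compact set of geodesics, and only exponentially small data on all the others.
\end{abstract}

\maketitle

\section{Introduction}

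On a Riemannian manifold $(M,g)$, the geodesic X-ray transform of a function $f$ is the collection of its integrals
$$
If(\gamma)=\int f(\gamma(t))\,dt
$$
along maximal unit speed geodesics. When these have infinite length, $f$ is required to decay. The basic question is whether $If=0$ forces $f=0$. It is the linearization, in a conformal class, of the problem of recovering $g$ from travel times or from the scattering of geodesics.

Much is known for compact manifolds with strictly convex boundary. Mukhometov \cite{Mu} proved injectivity on simple surfaces. Uhlmann and Vasy \cite{UV} showed that in dimension at least three conjugate points do no harm, provided the manifold has a strictly convex foliation. The restriction on the dimension was removed very recently. By \cite[Theorems~3.1 and~3.2]{TT}, the transform is locally injective near a strictly convex boundary point in every dimension $n\geq2$, and it is injective on every compact non-trapping surface with strictly convex boundary, with or without conjugate points. See also \cite{LL} for lens rigidity on surfaces.

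The model result on non-compact spaces is Helgason's support theorem \cite{He}. A continuous function on $\RR^2$ which decays faster than every power, and whose integrals vanish on all lines missing a disc, is supported in that disc. Injectivity has since been proved for classes of Cartan--Hadamard manifolds by Lehtonen, Railo and Salo \cite{LRS}, and for non-trapping asymptotically conic manifolds without conjugate points by Guillarmou, Lassas and Tzou \cite{GLT}. Following Melrose \cite{Me}, we call $g$ asymptotically conic if $M$ has a compactification with boundary defining function $x$ near whose boundary $g=x^{-4}dx^2+x^{-2}h$, with $h$ a smooth symmetric tensor that induces a metric on the boundary, the link. The absence of conjugate points is a severe condition here, since it forces an asymptotically Euclidean metric with sufficient decay to be flat \cite{GMT}. Vasy and Zachos allowed conjugate points, and Jia and Vasy \cite{JV} extended their work to tensors.

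\begin{thm}[Vasy and Zachos \cite{VZ}]\label{thm:VZ}
Let $(M,g)$ be asymptotically conic of dimension at least three, with no conjugate points in the link at distance at most $\pi/2$. Given $p>0$, there are $C>0$ and a collar neighborhood of infinity in which a function in $e^{-C/x^{2p}}L^2$ is determined by its integrals over the geodesics staying in the collar. If $M$ has a global convex foliation, then $I$ is injective on such functions on all of $M$.
\end{thm}

In dimension two the link is a circle, so the hypothesis on it is automatic. Helgason's theorem and the compact theory both suggest that the conclusion should persist. In this paper we show that it does not.

Write $r=|y|$ on $\RR^2$, and let $\exp_n$ be the $n$-fold iterated exponential. We call $u\in C^\infty(\RR^2)$ \emph{very rapidly decreasing} if $\exp_n(r)\,\pa^\beta u$ is bounded for all $n$ and $\beta$. For $0<\alpha<1$ let
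\begin{equation}\label{eq:g0}
g_0=a(r)^2dr^2+r^2d\theta^2,\qquad a(r)^2=\frac{1+\alpha^{-2}r^2}{1+r^2}.
\end{equation}
This is one sheet of a two-sheeted hyperboloid of revolution in $\RR^3$. It is asymptotically conic, with a link of length $2\pi\alpha$.

\begin{thm}\label{thm:main}
For every $0<\alpha<1$ there is a very rapidly decreasing function $h$ such that the asymptotically conic metric $g=e^{2h}g_0$ on $\RR^2$ has the following properties.
\begin{enumerate}
\item The curvature of $g$ is positive and $r^2$ is strictly convex. In particular $g$ is non-trapping, and the circles $r=\mathrm{const}$ form a convex foliation.
\item There is an infinite dimensional space of very rapidly decreasing functions whose integrals over all geodesics of $g$ vanish. Each nonzero element of this space has unbounded support.
\end{enumerate}
One can take $h$ arbitrarily small in $C^\infty$ and zero on any given compact set.
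\end{thm}

These functions lie in every weighted space of Theorem~\ref{thm:VZ}, so both of its conclusions fail in dimension two. The local conclusion fails for every link.

\begin{crl}\label{cor:ends}
For every $\alpha'>0$ there are an asymptotically conic metric on $\RR^2$ with a link of length $2\pi\alpha'$ and a very rapidly decreasing function with unbounded support whose integral vanishes over every geodesic contained in $\{r>2\}$. For $\alpha'=1$ the metric is asymptotically Euclidean.
\end{crl}

\begin{rmk}
Solenoidal injectivity on $2$-tensors fails as well. If $f\neq0$ is as in Theorem~\ref{thm:main}, then $fg$ has vanishing transform. A rapidly decreasing potential for $fg$ would be a conformal Killing field. In the conformal coordinate $w$, for which $|w|$ is comparable to $r^{1/\alpha}$ at infinity, it would have an entire coefficient tending to zero, so it would vanish.
\end{rmk}

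\begin{rmk}
Our results concern the linear problem. We do not decide whether two non-isometric surfaces of this kind, agreeing to infinite order at infinity, can have the same scattering data. For cone angles at least $2\pi$ we obtain only the local statement of Corollary~\ref{cor:ends}.
\end{rmk}

\subsection{Analytic ingredients}
Suppose that $f$ is compactly supported and $If$ is very small. We make $If$ far smaller by changing $f$ and by changing the metric in a distant shell. High and low frequencies of $If$ are handled differently.

For high frequencies we use conjugate points. Monard, Stefanov and Uhlmann \cite{MSU} showed that on surfaces they allow singularities to cancel. We use the dual fact that $II^*$ is microlocally elliptic, in all directions, at a geodesic with a pair of conjugate points. Thus oscillating data on a compact set of such geodesics are the transform of a function, up to an exponentially small error.

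For low frequencies we add to the conformal factor and to $f$, respectively, terms of the form
$$
\ep\,q\cos\Lambda\varphi\qquad\text{and}\qquad c\,q\sin\Lambda\varphi,
$$
with $\Lambda$ large and $q$ supported in a thin annulus. As in Nash's construction of isometric embeddings \cite{Na}, their product has a non-oscillating part, which we can prescribe. Such a product would in general affect every geodesic meeting the annulus. Here, however, the second term is a multiple of the derivative of the first with respect to a shift of the phase. Along a geodesic on which $\varphi$ is not stationary, such a shift has an exponentially small effect, by an averaging principle going back to Neishtadt \cite{Ne}. Hence only a chosen compact set of geodesics is affected.

\subsection{Conic geometry and inverse problems}
The curvature of $g_0$ is of size $r^{-4}$ at infinity. Consequently a geodesic that meets the disc of radius $R$ has conjugate points in a disc of radius about $R^3$. An error carried by the geodesics meeting one disc can therefore be corrected in a polynomially larger disc, and the remaining error is exponentially smaller. By \cite{TT} this process cannot produce a kernel inside a fixed disc, but it converges as the discs exhaust the plane. The use of a sequence of annuli is in the spirit of Meshkov's example in unique continuation \cite{Ms} and of Boman's example for weighted Radon transforms \cite{Bo}.

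Section~\ref{sec:gevrey} contains the Gevrey estimates that we need, and Section~\ref{sec:main} the construction. None of the injectivity results above is used in the proofs.

\section{Gevrey estimates with a large parameter}\label{sec:gevrey}

\subsection{Tame functions}
In this section $C$ depends only on the number of variables, and may change from line to line.

\begin{dfn}
Let $P\geq2$. A smooth function or map $u$ is \emph{$P$-tame} on a set if there
$$
|\pa^\beta u|\leq P^{1+|\beta|}(|\beta|!)^2\qquad\text{for all }\beta.
$$
For an angle-valued map we impose this only for $\beta\neq0$.
\end{dfn}

Rescaling a fixed Gevrey bump function gives $P^C$-tame cutoffs and partitions of unity at scale $1/P$. All our cutoffs are of this kind and take values in $[0,1]$. The next lemma is classical \cite{Ko} apart from the dependence on $P$, which we check.

\begin{lem}\label{lem:tame}
\begin{enumerate}
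\item Derivatives, products and compositions of $P$-tame maps are $P^C$-tame. So are the reciprocal and square root of a $P$-tame function that is at least $1/P$, and implicit functions, bounded by $P$, defined by $P$-tame equations whose Jacobian determinant has modulus at least $1/P$.
\item Let $Y$ solve $Y'=W(t,Y,p)$ on an interval of length at most $P$, with $W$ continuous in $t$ and $P$-tame in $(Y,p)$ uniformly in $t$. Suppose that the propagator of the linearized equation between any two times is bounded by $P$. Then the derivatives of $Y$ in the initial value and in $p$ satisfy $P^C$-tame bounds.
\end{enumerate}
\end{lem}

\begin{proof}
Derivatives and products are immediate. Put $y_m=\|D^mY\|/m!^2$, counting any parameters among the components of $Y$. We have $l!\,m_1!\cdots m_l!\leq m!$ if $m_i\geq1$ and $\sum m_i=m$. By Fa\`a di Bruno's formula, the part of $D^m(W\circ Y)/m!^2$ containing $l$ derivatives of $W$ is therefore at most
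$$
(CP)^{1+l}\sum_{m_1+\dots+m_l=m}y_{m_1}\cdots y_{m_l}.
$$
This proves the claim for compositions, and hence for reciprocals and square roots. For implicit functions and for (2), the term $l=1$ is the linearized operator, which we invert at a cost $P^C$. The $y_m$ are then majorized by the Taylor coefficients of the solution of
$$
y(s)=P^Cs+P^Cy(s)^2/(1-CPy(s)),\qquad y(0)=0.
$$
This solution is holomorphic and bounded by $1$ in a disc of radius $P^{-C'}$.
\end{proof}

To iterate operators that lose a derivative, fix $S\geq2P$ and set
$$
\|u\|_j=\sup_\beta\frac{\sup|\pa^\beta u|}{S^{|\beta|}((|\beta|+j)!)^2},\qquad j=0,1,\dots
$$
If $v$ is $P$-tame on $\supp u$, then Leibniz' rule gives
\begin{equation}\label{eq:norms}
\|vu\|_j\leq2P\|u\|_j,\qquad\|\pa u\|_{j+1}\leq S\|u\|_j.
\end{equation}

\subsection{Exponential smallness}

\begin{lem}\label{lem:small}
For $\lambda\geq1$, each of the following is at most $P^C\exp(-(\lambda/P^C)^{1/2})$.
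\begin{enumerate}
\item $|\int e^{i\lambda\Psi}u|$, if $u$ has compact support of measure at most $P$, the function $\Psi$ is real, and on $\supp u$ both $u$ and $\nabla\Psi$ are $P$-tame and $|\nabla\Psi|\geq1/P$. Some of the variables may be periodic.
\item $\sup|Y'|$, if $Y$ is $2\pi$-periodic and $|Y^{(j)}|\leq P^{1+j}j!^2\lambda^{-j}$ for all $j\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), integrate by parts $j$ times with $(i\lambda|\nabla\Psi|^2)^{-1}\nabla\Psi\cdot\nabla$ and use \eqref{eq:norms}. In (2), every derivative of $Y$ has mean zero, so $\sup|Y'|\leq(2\pi)^{j-1}\sup|Y^{(j)}|$. In both cases we get the bound $P^C(P^Cj^2/\lambda)^j$ for every $j$, and we optimize in $j$.
\end{proof}

In particular the Fourier coefficients of a $P$-tame function on a torus of size at most $P$ are bounded by $P^C\exp(-(|\xi|/P^C)^{1/2})$.

\section{Non-invertibility of the X-ray transform}\label{sec:main}

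Fix $0<\alpha<1$. From now on the constants $C$, $c$, $\delta_0$, $R_*$ and $N_*$ depend only on $\alpha$. Tameness on $\RR^2$ refers to Cartesian coordinates. We call $g=e^{2h}g_0$ \emph{admissible} if
$$
|\pa^\beta h|\leq\delta_0(1+r)^{-4},\qquad|\beta|\leq2,
$$
where $\delta_0$ is the small constant of Lemma~\ref{lem:geo} below. The main technical result is the following inductive step.

\begin{prp}\label{prp:step}
Let $N\geq N_*$ be an integer, let $R_*\leq R\leq N$, and put
$$
Q=\lfloor e^{\sqrt N}\rfloor,\qquad\ep=e^{-N/3},\qquad\rho=R^4.
$$
Let $g=e^{2h}g_0$ be admissible and let $f_1,\dots,f_n$, $n\leq N$, be real functions. Suppose that $h$ and the $f_i$ are $Q$-tame and supported in $\{r\leq R\}$, and that
$$
\int f_i\dvol_g=0,\qquad\sup|I_gf_i|\leq\ep^3.
$$
Then there are real functions $\tilde h$, supported in $\{\rho<r<2\rho\}$, and $\tilde f_i$, supported in $\{r<2\rho\}$, with the following properties.
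\begin{enumerate}
\item $\tilde h/\ep$ and $\tilde f_i/\ep$ are $Q^C$-tame, and $\tilde g=e^{2\tilde h}g$ is admissible.
\item $\int(f_i+\tilde f_i)\dvol_{\tilde g}=0$ and $\sup|I_{\tilde g}(f_i+\tilde f_i)|\leq e^{-Q}$.
\item For each $i$ there is a point with $r>\rho$ at which $|\tilde f_i|\geq\ep^2Q^{-C}$ and $\tilde f_{i'}=0$ for all $i'\neq i$.
\end{enumerate}
\end{prp}

We prove this in Sections~\ref{sec:geo}--\ref{sec:step}, keeping its notation throughout, and deduce the main results in Section~\ref{sec:conseq}.

A quantity is \emph{negligible} if it is bounded by $Q^Ce^{-10Q}$. We will choose three further parameters $\mu\leq P\leq\Lambda$, in this order, each a fixed integer power of $Q$. The constant $N_*$ is chosen last. Thus $\ep Q^C$ is as small as we wish for every fixed $C$.

\subsection{Structure of the geodesics}\label{sec:geo}
Along a unit speed geodesic let $L=g(\dot\gamma,\pa_\theta)$ be the angular momentum.

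\begin{lem}\label{lem:geo}
If $\delta_0$ is small, every admissible metric has the following properties.
\begin{enumerate}
\item Its curvature $K$ is comparable to $(1+r)^{-4}$, and $\Hess r^2\geq cg$.
\item If $r$ is minimal on $\gamma$ at $t=0$, then $r(\gamma(t))\geq c|t|$. The propagator of the Jacobi equation from $t_1$ to $t_2$ is bounded by $C(1+|t_1|)(1+|t_2|)$.
\item $\dot L=\pa_\theta h$, and $L$ varies by at most $1$ along a geodesic. Moreover $|L|\leq2r$, and $|L|\geq r/2$ where $r$ is minimal.
\item For $R\geq1$, a geodesic on which $|L|\leq4R$ somewhere has a pair of conjugate points in $\{r\leq R_1\}$, where $R_1=CR^3$.
\end{enumerate}
\end{lem}

\begin{proof}
The curvature of $g_0$ is $K_0=(\alpha^{-2}-1)(1+\alpha^{-2}r^2)^{-2}$. The eigenvalues of $\Hess_{g_0}(r^2/2)$ are $a^{-2}$ and $a^{-2}(1-ra'/a)$, and $ra'/a\leq(1-\alpha^2)/(1+\alpha^2)$. Since $K=e^{-2h}(K_0-\Delta_{g_0}h)$, claim (1) follows. Hence $r(\gamma(t))^2\geq ct^2$ and $\int(1+|t|)K\,dt\leq C$. Gronwall's inequality then bounds the propagator from time $0$ by $C(1+|t|)$. It has determinant one, so its inverse has the same bound, which proves (2).

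The equation for $L$ is the Euler--Lagrange equation for $\theta$. The rest of (3) follows from (2), admissibility, and the fact that $|L|=e^hr$ where $r$ is minimal. In (4) we have $r\leq12R$ for $|t|\leq R$, so $K\geq cR^{-4}$ there, while $K>0$ everywhere. The index form of the function $1-|t|/T$ on $[-T,T]$ is therefore at most $2/T-cR^{-3}$ for $T\geq2R$. This is negative for $T=CR^3$.
\end{proof}

Take $R_*$ so large that $\rho\geq100R_1$. Each oriented geodesic entering $\{r<\rho\}$ leaves it exactly once. We label the geodesic by the values $z=(\theta,L)$ at its exit point, so that the labels form the cylinder
$$
\cC=(\RR/2\pi\ZZ)\times(-\rho,\rho).
$$
The Liouville measure on the space of geodesics is $dz=d\theta\,dL$, and it is preserved by the reversal of orientation $\iota:\cC\to\cC$. Santal\'o's formula says that the integral of $Iu$ over the space of geodesics is $2\pi\int u\dvol$. The geodesics meeting $\{r\leq2\rho\}$ have total measure $O(\rho)$.

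By Lemmas~\ref{lem:tame} and~\ref{lem:geo}, the geodesic flow in $\{r\leq2\rho\}$ of an admissible $Q^C$-tame metric is $Q^{C'}$-tame. So is the label of a geodesic as long as $|L|\leq\rho/2$, because the exit is then uniformly transversal. A $g_0$-geodesic stays in $\{r\geq|L|\}$. Thus the functions $E_i=I_gf_i$ on $\cC$ are $Q^C$-tame, and
\begin{equation}\label{eq:E}
\supp E_i\subset\{|L|\leq R\},\qquad E_i\circ\iota=E_i,\qquad\int E_i\,dz=0,\qquad|E_i|\leq\ep^3.
\end{equation}

\subsection{Removing high frequencies}\label{sec:high}
This subsection involves only the metric $g$. Let $\chi_0$ be a cutoff equal to $1$ for $r\leq R_1$ and to $0$ for $r\geq2R_1$. Let $\gamma_z$ be the geodesic with label $z$, leaving the disc at $t=0$. Let $Z(z,t,\omega)$ be the label of the geodesic that crosses $\gamma_z$ at $\gamma_z(t)$ at the angle $\omega$. For a function $v$ on $\cC$, let $I^*v(y)$ be the integral of $v$ over the geodesics through $y$, with respect to their direction.

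Choose a cutoff $\eta$ on the circle, supported in $|\omega|\leq3\pi/4$, with $\eta(\omega)+\eta(\omega+\pi)=1$, and set
$$
Av(z)=\iint\chi_0(\gamma_z(t))\,\eta(\omega)\,v(Z(z,t,\omega))\,d\omega\,dt.
$$
Then
\begin{equation}\label{eq:IIstar}
I(\chi_0I^*v)=Av+(Av)\circ\iota.
\end{equation}
Let $\chi_1(L)$ be a cutoff equal to $1$ for $|L|\leq3R$ and to $0$ for $|L|\geq7R/2$.

\begin{lem}\label{lem:high}
There is a constant $C_1$ with the following property. For every $\xi\in\ZZ\times\RR$ with $|\xi|\geq Q^{C_1}$ there is $b_\xi$, supported in $\{|L|\leq4R\}$, such that $b_\xi/|\xi|$ is $Q^C$-tame and
$$
A(b_\xi e^{i\xi\cdot z})-\chi_1e^{i\xi\cdot z}
$$
is negligible on all of $\cC$. The bounds are uniform in $\xi$.
\end{lem}

\begin{proof}
We first write $A$ in polar coordinates. All geodesics that occur have $|L|\leq4R_1+1$, so $Z$ is $Q^C$-tame. The variations $\pa_\omega Z$ and $\pa_tZ$ correspond to Jacobi fields along the crossing geodesic. At the crossing point the first has normal component $0$ with derivative $1$, and the second has normal component $\pm\sin\omega$. Since $d\theta\wedge dL$ is the Wronskian up to sign,
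\begin{equation}\label{eq:det}
|\det(\pa_tZ,\pa_\omega Z)|=|\sin\omega|.
\end{equation}
Write $Z=z+\omega Y(z,t,\omega)$ for small $\omega$. At $\omega=0$, \eqref{eq:det} gives $|\det(\pa_tY,Y)|=1$. Hence $|Y|\geq Q^{-C}$, and the direction of $Y$ turns monotonically in $t$ with speed $|Y|^{-2}$. For $|\omega|\leq Q^{-C}$ we may therefore use $e=Y/|Y|$ and $s=\omega|Y|$ as local coordinates in place of $(t,\omega)$. With a partition of unity at scale $Q^{-C}$ we obtain
\begin{equation}\label{eq:polar}
Av(z)=\int_{\mathbb S^1}\int_{|s|\leq1}\sk(z,e,s)\,v(z+se)\,ds\,de+A_\infty v(z).
\end{equation}
Here $\sk$ is $Q^C$-tame and compactly supported in $|s|<1$, and $A_\infty$ is defined like $A$ with an additional cutoff to $|\omega|\geq Q^{-C}$. Moreover
$$
\sk(z,e,0)=\sum_{t:\ Y/|Y|=e}\chi_0(\gamma_z(t))\,|Y(z,t,0)|.
$$
The vector $Y(z,t,0)$ represents the Jacobi field vanishing at time $t$. Between two conjugate points its direction thus turns by at least $\pi$. Lemma~\ref{lem:geo}(4) and the convexity of $r^2$ give
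\begin{equation}\label{eq:elliptic}
\sk(z,e,0)+\sk(z,-e,0)\geq Q^{-C}\qquad\text{for all }e,\text{ if }|L|\leq4R.
\end{equation}

Let $\zeta$ be an even cutoff equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Let $A_0$ be the first term of \eqref{eq:polar} with the factor $\zeta(|\xi|^{3/4}s)$ inserted. If $b/|\xi|$ is $Q^C$-tame and $C_1$ is large, then $(A-A_0)(be^{i\xi\cdot z})$ is negligible. For $A_\infty$ this follows from \eqref{eq:det} and Lemma~\ref{lem:small}(1). For the rest, decompose dyadically into pieces $|s|\sim s_0$ with $s_0\geq|\xi|^{-3/4}/2$. In the variables $(s/s_0,e)$ the phase $s\,\xi\cdot e$ is $s_0|\xi|$ times a function without critical points, so the same lemma applies with $\lambda\geq|\xi|^{1/4}/2$.

It remains to invert $A_0$. Write
$$
e^{-i\xi\cdot z}A_0(be^{i\xi\cdot z})=|\xi|^{-1}(\sigma b+\cR b),
$$
where $\sigma b$ is obtained by replacing $\sk(z,e,s)b(z+se)$ by its value at $s=0$. With $\lambda=|\xi|^{1/4}$,
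$$
\sigma(z)=\int_{\mathbb S^1}\sk(z,e,0)\,\lambda\hat\zeta(\lambda\,e\cdot\xi/|\xi|)\,de
=2\pi\sum_{e\perp\xi}\sk(z,e,0)+O(Q^C/\lambda).
$$
The kernel in this integral is bounded in $L^1(\mathbb S^1)$, so $\sigma$ is $Q^C$-tame. By \eqref{eq:elliptic}, so is $\sigma^{-1}$ on $\{|L|\leq4R\}$. Take $S=Q^C$ in \eqref{eq:norms}. The mean value theorem in $s$ and the bound $\int_{|s|\leq|\xi|^{-3/4}}|s|\,ds\leq|\xi|^{-3/2}$ give
$$
\|\cR b\|_{j+1}\leq Q^C|\xi|^{-1/2}\|b\|_j.
$$
Also, $\cR$ enlarges supports by at most $|\xi|^{-3/4}$. For $j\leq20Q$ the function $u_j=(-\cR\sigma^{-1})^j\chi_1$ is therefore supported in $\{|L|<4R\}$, and
$$
|\pa^\beta u_j|\leq Q^C(Q^C|\xi|^{-1/2})^jS^{|\beta|}((|\beta|+j)!)^2\leq Q^Ce^{-j}(4S)^{|\beta|}(|\beta|!)^2
$$
if $C_1$ is large. Put $b_\xi=|\xi|\sigma^{-1}\sum_{j<20Q}u_j$. Then $b_\xi/|\xi|$ is $Q^C$-tame and $|\xi|^{-1}(\sigma+\cR)b_\xi=\chi_1-u_{20Q}$, which proves the lemma.
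\end{proof}

\subsection{Oscillating layers}\label{sec:layers}
We now work in the shell $\rho\leq r\leq2\rho$, where $g=g_0$. For $|L|\leq4R$ put
$$
m(r,L)=\frac{a(r)}{\sqrt{1-L^2/r^2}},\qquad G(r,L)=\frac{mL}{r^2},\qquad\Theta(r,L)=\int_\rho^rG(r',L)\,dr'.
$$
On the outgoing $g_0$-ray with label $(\theta,L)$, the polar angle at radius $r$ is $\theta+\Theta(r,L)$, and $dt/dr=m$. Note that $\pa_LG$ is comparable to $\rho^{-2}$.

Let $\delta=\rho/(3Q^2)$. For $1\leq k\leq Q^2$ let $\Omega_k$ be the annulus $(2k-1)\delta\leq r-\rho\leq2k\delta$. Let $\lambda_k(r)$ be the increasing affine function that runs from $-4R$ to $4R$ across $\Omega_k$, and let $r_k(L)$ be its inverse. On $\Omega_k$ define the phase
$$
\varphi_k=\theta+\psi_k(r),\qquad\psi_k(r)=-\int_{r_k(0)}^rG(r',\lambda_k(r'))\,dr'.
$$
Along the outgoing $g_0$-ray with label $(\theta,L)$ we have
\begin{equation}\label{eq:dphi}
\frac{d\varphi_k}{dr}=G(r,L)-G(r,\lambda_k(r)),
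\end{equation}
so $\varphi_k$ is stationary exactly at $r=r_k(L)$.

A \emph{layer} in $\Omega_k$ is a pair
$$
h_k=\ep\,q_k\cos(k\Lambda\varphi_k),\qquad s_k=q_k\sin(k\Lambda\varphi_k),
$$
where $q_k$ is real, $P$-tame, and supported in $\{|\lambda_k|\leq\ell\}$ for some $\ell\leq3R/2$. Given layers in $\Omega_1,\dots,\Omega_{k_0}$, put $\tilde h=\sum h_k$ and $\tilde g=e^{2\tilde h}g$. Then $\tilde h/\ep$ is $\Lambda^C$-tame, so $\tilde g$ is admissible.

For $z\in\cC$ let $F_k(z)$ be the integral of $s_k$ over the outgoing $\tilde g$-ray that starts on $r=\rho$ with label $z$. It does not depend on the layers outside $\Omega_k$ of larger index. Fix $d=1/(12Q)$ and a cutoff $\chi(L)$ equal to $1$ for $|L|\leq2R$ and to $0$ for $|L|\geq3R$. In the next two lemmas the exponents in $P^C$ and $\Lambda^C$ do not depend on the choice of $P$ and $\Lambda$.

\begin{lem}\label{lem:quiet}
Suppose $\Lambda\geq P^C$ with $C$ sufficiently large.
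\begin{enumerate}
\item $F_k$ is negligible for $|L|\geq\ell+d$. The integral of $s_k$ over any $\tilde g$-geodesic that does not enter $\{r<\rho\}$ is negligible.
\item $\int\chi F_k\,dz$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the shell, $L$ varies by at most $\ep\Lambda^C\leq d/2$ along a geodesic arc. A geodesic that does not enter $\{r<\rho\}$ has $|L|\geq\rho/2$ at its innermost point. Let $\Omega$ be the annulus $\{|\lambda_k|\leq\ell+d/4\}$. By convexity a geodesic meets $\Omega$ in at most two arcs. So it suffices to treat an arc $\gamma\subset\Omega$ with endpoints on $\pa\Omega$ on which $|L|\geq\ell+d/2$. We omit the index $k$ from $q$, $\varphi$, $\psi$ and $\lambda$.

A $g_0$-unit vector $v$ with angular momentum $L_0$, where $|L_0|\geq|\lambda|$, satisfies
$$
|d\varphi(v)|\geq\frac{|L_0|}{r^2}-\frac{|\lambda|}{r^2}\Big(\frac{1-L_0^2/r^2}{1-\lambda^2/r^2}\Big)^{1/2}\geq\frac{|L_0|-|\lambda|}{r^2}.
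$$
For the direction of $\gamma$ we have $L_0=e^{-h_k}L$, so $|d\varphi(\dot\gamma)|\geq Q^{-C}$. Thus $\gamma$ is a graph $r=r(\varphi)$, $\tau_0\leq\varphi\leq\tau_1$, with $\tau_1-\tau_0$ and $|r'|$ at most $Q^C$.

Now shift the phase, replacing $h_k$ by $h^\vartheta=\ep q\cos(k\Lambda\varphi+\vartheta)$. Graphs that are geodesics are the extremals of the length
$$
\int e^{h^\vartheta}\mathcal L(r,r')\,d\varphi,\qquad\mathcal L=\big(a^2r'^2+r^2(1-\psi'r')^2\big)^{1/2}.
$$
Here $\pa_{r'}^2\mathcal L=a^2r^2/\mathcal L^3\geq Q^{-C}$. Hence $Y=(r,r',\text{length})$ solves an equation
$$
Y'=W(Y,\varphi,k\Lambda\varphi+\vartheta).
$$
The function $W$ is $2\pi$-periodic in its last argument, and independent of it away from $\supp q$. Since $\ep k\Lambda\leq1$, it is $P^C$-tame in its first two arguments.

Keep the initial value $Y(\tau_0)$ fixed. At $\vartheta=0$ the linearized propagator is bounded by $Q^C$, by Lemma~\ref{lem:geo}(2). Changing $\vartheta$ changes $W$ by $O(\ep\Lambda^C)$ in $C^1$ with respect to $Y$. For every $\vartheta$ the solution therefore exists on $[\tau_0,\tau_1]$, stays within $\ep\Lambda^C$ of $\gamma$, and has a propagator bounded by $Q^C$. In particular its endpoints stay away from $\supp q$.

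Fix $\vartheta_0$ and write $\vartheta=\vartheta_0+k\Lambda p$ with $p$ small. Then $\hat Y(\tau)=Y(\tau-p)$ solves
$$
\hat Y'=W(\hat Y,\tau-p,k\Lambda\tau+\vartheta_0),
$$
in which $p$ enters only through a tame argument. Near the endpoints the equation is that of $g_0$. So the passages from $Y(\tau_0)$ to $\hat Y(\tau_0)=Y(\tau_0-p)$, and from $\hat Y(\tau_1)$ to $Y(\tau_1)=\hat Y(\tau_1+p)$, are $Q^C$-tame. Lemma~\ref{lem:tame} gives
$$
|\pa_\vartheta^jY(\tau_1)|\leq P^{C(1+j)}j!^2\Lambda^{-j},\qquad j\geq1,
$$
for all $\vartheta$. As $Y(\tau_1)$ is periodic in $\vartheta$, Lemma~\ref{lem:small}(2) shows that $|\pa_\vartheta Y(\tau_1)|\leq e^{-11Q}$. The first variation formula at $\vartheta=0$ reads
$$
\pa_\vartheta(\text{length})=-\ep\int_\gamma s_k\,dt+\pa_{r'}\mathcal L\cdot\pa_\vartheta r(\tau_1).
$$
Since $\ep^{-1}\leq e^Q$, this proves (1).

(2) The area of $\Omega_k$ for the metric $e^{2h^\vartheta}g_0$ is periodic in $\vartheta$, and its derivative at $\vartheta=0$ is $-2\ep\int s_k\dvol_{\tilde g}$. A rotation by $\vartheta/(k\Lambda)$ moves the dependence on $\vartheta$ from the cosine to $q$. So Lemma~\ref{lem:small}(2) applies again, and $\int s_k\dvol_{\tilde g}$ is negligible. On geodesics entering $\{r<\rho\}$ we have $I_{\tilde g}s_k=F_k+F_k\circ\iota$. By Santal\'o's formula and (1), $2\int\chi F_k\,dz$ differs negligibly from $2\pi\int s_k\dvol_{\tilde g}$.
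\end{proof}

We regard functions supported in $\{|L|\leq3R\}$ as functions on the torus $\TT=(\RR/2\pi\ZZ)\times(\RR/8R\ZZ)$. For $\xi$ in the dual lattice we write $\hat u(\xi)=\int ue^{-i\xi\cdot z}\,dz$. Define
$$
V_k=\pa_L-(\pa_L\Theta)(r_k(L),L)\,\pa_\theta,\qquad
w_k(z)=\frac{2\pi m^2q_k^2}{|d^2\varphi_k/dr^2|},
$$
where $w_k$ is evaluated on the $g_0$-ray with label $z$, at the stationary point $r=r_k(L)$.

\begin{lem}\label{lem:low}
Suppose $\Lambda\geq P^C$ with $C$ sufficiently large. For $|\xi|\leq2P$,
$$
\widehat{\chi F_k}(\xi)=-\frac\ep4\,\widehat{V_kw_k}(\xi)+O(\ep P^C/\Lambda).
$$
\end{lem}

\begin{proof}
Parametrize the rays with $|L|\leq3R$ by $r$. Then $(\theta,L)$ follows the flow of the Hamiltonian $-a(e^{2\tilde h}-L^2/r^2)^{1/2}$, and
$$
dt/dr=m(1+m_1\tilde h+O(\tilde h^2))
$$
with $m_1=m_1(r,L)$ tame. Replace $\theta$ by $\theta-\Theta(r,L)$. This canonical change of variables makes each unperturbed ray constant, equal to its label, and the Hamiltonian becomes $-m\tilde h+O(\tilde h^2)$.

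Let $U_k(r,z)$ be $mq_ke^{ik\Lambda\varphi_k}$ evaluated on the $g_0$-ray with label $z$, and write $\{u,v\}=\pa_Lu\,\pa_\theta v-\pa_\theta u\,\pa_Lv$. Expanding to first order in $\ep$ gives
\begin{equation}\label{eq:expand}
\begin{aligned}
F_k={}&\int\Im U_k\,dr+\ep\int\frac{m_1}m\Re U_k\Im U_k\,dr\\
&-\ep\sum_{k'\leq k}\iint_{r'<r}\{\Re U_{k'}(r'),\Im U_k(r)\}\,dr'\,dr+O(\ep^2\Lambda^C).
\end{aligned}
\end{equation}
The phase of $U_k$ is $k\Lambda\theta$ plus a function of $(r,L)$. Write the real and imaginary parts in terms of the $U$'s and their conjugates. Each resulting term is $e^{ij\Lambda\theta}$, with $j\in\ZZ$, times a function that is $P^C$-tame in $\theta$ up to a factor $\Lambda^C$. If $j\neq0$, its contribution to $\widehat{\chi F_k}(\xi)$ is negligible, by Lemma~\ref{lem:small}(1) in the variable $\theta$.

The first two terms of \eqref{eq:expand}, and those with $k'<k$, have only $j\neq0$. For $k'=k$ the part of the bracket with $j=0$ is
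$$
\frac1{4i}\big(\{\bar U_k(r'),U_k(r)\}+\{\bar U_k(r),U_k(r')\}\big).
$$
This is symmetric in $r$ and $r'$. Its contribution to $F_k$ is therefore
\begin{equation}\label{eq:bracket}
-\frac\ep{4i}\{\bar U,U\},\qquad U(z)=\int U_k(r,z)\,dr.
\end{equation}

By \eqref{eq:dphi}, $d\varphi_k/dr$ is $r_k(L)-r$ times a $Q^C$-tame function that is at least $Q^{-C}$. So $\varphi_k$ has a $Q^C$-tame Morse coordinate on the part of the ray in $\Omega_k$. Let $\Phi(z)$ be the critical value. Stationary phase gives
$$
U=(k\Lambda)^{-1/2}e^{ik\Lambda\Phi}B,\qquad\|B\|_{C^1}\leq P^C,\qquad\big\||B|^2-w_k\big\|_{C^1}\leq P^C/\Lambda.
$$
Consequently
$$
\{\bar U,U\}=-i\{\Phi,|B|^2\}+(k\Lambda)^{-1}\{\bar B,B\}.
$$
Since $\Phi$ is a critical value, $\pa_\theta\Phi=1$ and $\pa_L\Phi=(\pa_L\Theta)(r_k(L),L)$, so $\{\Phi,\cdot\}=-V_k$. Thus \eqref{eq:bracket} equals $-\frac\ep4V_kw_k+O(\ep P^C/\Lambda)$. Finally $\chi=1$ on $\supp w_k$, and the remainder in \eqref{eq:expand} and the negligible terms are at most $\ep/\Lambda$.
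\end{proof}

The map that sends $z$ to the stationary point of its ray is a $Q^C$-tame diffeomorphism from $\{|L|\leq4R\}$ onto $\Omega_k$, with $Q^C$-tame inverse. Hence, given a real $\mu^C$-tame function $\omega$ supported in $\{|L|\leq\ell\}$, we can choose $q_k$ so that
\begin{equation}\label{eq:amplitude}
w_k=\omega^2,\qquad q_k\text{ is $\mu^{C'}$-tame and supported in }\{|\lambda_k|\leq\ell\}.
\end{equation}

\subsection{Removing low frequencies}\label{sec:low}

\begin{lem}\label{lem:shell}
One can choose $\mu\geq Q^{C_1}$, $P$ and $\Lambda$ so that the following holds. Let $E$ be one of the functions in \eqref{eq:E}, and suppose that layers in $\Omega_1,\dots,\Omega_{k_0}$ are given, where $0\leq k_0\leq Q^2-8Q$. Then there are layers in the next $8Q$ annuli, and real constants $|c_k|\leq\ep^2Q^C$, such that
$$
H=\chi\Big(\frac E2+\sum_{k_0<k\leq k_0+8Q}c_kF_k\Big)
$$
satisfies $|\hat H(\xi)|\leq e^{-2Q}$ for $|\xi|\leq\mu$. The first new layer has $\sup|c_ks_k|\geq\ep^2Q^{-C}$.
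\end{lem}

\begin{proof}
We add the layers in $J=4Q$ pairs. For $0\leq j\leq J$ put
$$
\ell_j=R+3jd,\qquad\nu_j=2\mu-j\mu/J,\qquad e_j=2^{-j}Q\ep^3.
$$
Note that $\ell_j\leq R+1$ and $e_j\geq e^{-4Q}$, so negligible terms are much smaller than $e_j$. Let $D_j$ be defined like $H$, using only the first $j$ pairs. We arrange inductively that
\begin{equation}\label{eq:induct}
|\hat D_j(\xi)|\leq e_j\qquad\text{for }|\xi|\leq\nu_j,
\end{equation}
and that the layers of these pairs have $\ell\leq\ell_j-d$. For $j=0$ this follows from \eqref{eq:E}. By \eqref{eq:E} and Lemma~\ref{lem:quiet}, $\hat D_j(0)$ is negligible, and so is $D_j$ for $|L|\geq\ell_j$. The bound on the $c_k$ also gives $|D_j|\leq1$.

Let $\Pi$ be the projection on $\TT$ to the frequencies $|\xi|\leq\nu_j$. Let $\chi'(L)$ be a cutoff equal to $1$ for $|L|\leq\ell_j$ and supported in $|L|\leq\ell_j+d$. Put $T=\chi'\Pi D_j$. By \eqref{eq:induct}, $T/e_j$ is $\mu^C$-tame. We have
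$$
T-D_j=\chi'(\Pi-1)D_j+(\chi'-1)D_j.
$$
The second term is negligible. The coefficients of the first with $|\xi|\leq\nu_{j+1}$ involve only coefficients of $\chi'$ at frequencies at least $\mu/J$. Since $\chi'$ is $Q^C$-tame, these are negligible if $\mu$ is a large power of $Q$. This fixes $\mu$, and gives
\begin{equation}\label{eq:T}
\hat T(\xi)-\hat D_j(\xi)\quad\text{is negligible for }|\xi|\leq\nu_{j+1}.
\end{equation}
In particular $\hat T(0)$ is negligible. After subtracting a negligible multiple of a fixed bump function supported in $\{|L|\leq R\}$, we may assume $\int T\,dz=0$.

Let $\bar T(L)$ be the mean of $T$ over $\theta$. Then $T$ is the divergence of the vector field
$$
\Big(\int_{-\infty}^L\bar T\Big)\pa_L+\Big(\int_0^\theta(T-\bar T)\Big)\pa_\theta,
$$
which is supported in $\{|L|\leq\ell_j+d\}$. Let $k$ and $k+1$ be the next two free indices. The fields $V_k$ and $V_{k+1}$ are divergence free. Their $\pa_\theta$-components differ by
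$$
\int_{r_k(L)}^{r_{k+1}(L)}\pa_LG(r,L)\,dr\geq Q^{-C}.
$$
Expanding the above vector field in this frame, we get
$$
T=V_ka_1+V_{k+1}a_2,
$$
with $a_i$ real and supported in $\{|L|\leq\ell_j+d\}$, and with $a_i/e_j$ being $\mu^C$-tame.

Put $W=\mu^Ce_j$, with $C$ so large that $|a_i|\leq W/2$. Let $\chi''(L)$ be a cutoff equal to $1$ for $|L|\leq\ell_j+d$ and supported in $|L|\leq\ell_j+2d$. Choose the two layers by \eqref{eq:amplitude}, with
$$
\omega_k=\chi''\sqrt{1+a_1/W},\qquad\omega_{k+1}=\chi''\sqrt{1-a_2/W}.
$$
Their amplitudes are $P$-tame for a power $P$ of $\mu$ that does not depend on $j$ or $k_0$. This fixes $P$. Both $V_k$ and $V_{k+1}$ act as $\pa_L$ on the function $(\chi'')^2$, so
$$
W(V_kw_k-V_{k+1}w_{k+1})=T.
$$
Take $c_k=-c_{k+1}=4W/\ep$. By Lemma~\ref{lem:low} and \eqref{eq:T}, for $|\xi|\leq\nu_{j+1}$,
$$
|\hat D_{j+1}(\xi)|\leq WP^C/\Lambda+Q^Ce^{-10Q}\leq e_j/2
$$
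if $\Lambda$ is a large power of $P$. This fixes $\Lambda$ and completes the induction.

Now $H=D_J$, $\nu_J=\mu$ and $e_J\leq e^{-2Q}$. For the first new layer, $c_k\geq\ep^2$ and $\omega_k\geq2^{-1/2}$ on $\{L=0\}$. So $q_k\geq Q^{-C}$ on the circle $r=r_k(0)$, on which $\sin(k\Lambda\varphi_k)$ takes the value $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:step}}\label{sec:step}
Apply Lemma~\ref{lem:shell} to $E_1,\dots,E_n$ in turn, using new annuli each time. This requires $8Qn\leq Q^2$ annuli. Let $\tilde h$ be the sum of all the $h_k$. Since $\Lambda$ is a fixed power of $Q$, the function $\tilde h/\ep$ is $Q^C$-tame and $\tilde g$ is admissible.

Fix $i$ and omit it from the notation. Let $f_{\mathrm{sh}}=\sum c_ks_k$ and $F=\sum c_kF_k$, summed over the layers chosen for this index. Adding later layers has not changed $F$. The function $H=\chi(E/2+F)$ is $Q^C$-tame and bounded by $\ep^2Q^C$. By Lemma~\ref{lem:quiet}(1), it differs negligibly from $E/2+F$ on all of $\cC$.

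Expand $H$ in its Fourier series on $\TT$, and multiply by $\chi_1$, which does not change $H$. The terms with $|\xi|\leq\mu$ contribute $O(Q^Ce^{-2Q})$. By tameness there is a power $\mu'$ of $Q$ such that the terms with $|\xi|\geq\mu'$ contribute a negligible amount. With $b_\xi$ from Lemma~\ref{lem:high}, put
$$
v=-\frac1{|\TT|}\Re\sum_{\mu<|\xi|<\mu'}\hat H(\xi)\,b_\xi e^{i\xi\cdot z},\qquad f_{\mathrm{in}}=\chi_0I^*v.
$$
Then $Av+H=O(Q^Ce^{-2Q})$ on $\cC$. The function $f_{\mathrm{in}}$ is supported in $\{r\leq2R_1\}$, and $f_{\mathrm{in}}/\ep^2$ is $Q^C$-tame.

Let $f'=f+f_{\mathrm{sh}}+f_{\mathrm{in}}$. A $\tilde g$-geodesic that enters $\{r<\rho\}$ consists of a $g$-geodesic segment, with label $z$ say, and of the two outgoing rays with labels $z$ and $\iota z$. By \eqref{eq:IIstar} and $E=E\circ\iota$, on such geodesics
$$
I_{\tilde g}f'=\big(E/2+F+Av\big)+\big(E/2+F+Av\big)\circ\iota=O(Q^Ce^{-2Q}).
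$$
On every other geodesic only $f_{\mathrm{sh}}$ contributes, and its integral is negligible by Lemma~\ref{lem:quiet}(1).

Santal\'o's formula now gives $\int f'\dvol_{\tilde g}=O(Q^Ce^{-2Q})$. We make this integral zero by subtracting from $f'$ a multiple, of the same size, of a fixed bump function in the unit disc. Call the result $f+\tilde f$. Then (1) and (2) hold. Property (3) follows from the last statement of Lemma~\ref{lem:shell}, because different indices use disjoint annuli and the remaining corrections vanish for $r>\rho$.\qed

\subsection{Consequences of Proposition~\ref{prp:step}}\label{sec:conseq}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $R_{(0)}\geq R_*$ and a large integer $N_0\geq\max(N_*,R_{(0)})$. Define
$$
N_{k+1}=Q_k=\lfloor e^{\sqrt{N_k}}\rfloor,\qquad R_{(k+1)}=2R_{(k)}^4,\qquad\ep_k=e^{-N_k/3}.
$$
We apply Proposition~\ref{prp:step} repeatedly. At stage $0$ we start from $g_0$ and the single function $0$. At stage $k$ we use the metric and the functions produced by stage $k-1$, together with one new function equal to $0$. The hypotheses hold at each stage, since $Q_k^C\leq Q_{k+1}$, $e^{-Q_k}=\ep_{k+1}^3$, $R_{(k)}\leq N_k$ and $k+1\leq N_k$.

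The increments at stage $k$ are supported in $\{r\leq R_{(k+1)}\}$. Their derivatives of order $\beta$ are bounded by
$$
\ep_kQ_k^{C(1+|\beta|)}(|\beta|!)^2\leq C_\beta e^{-N_k/4}.
$$
Now $N_{k+2}\geq e^{N_k}$, whereas $R_{(k)}\leq R_{(0)}^{5^k}$. Hence $\sum_k\exp_n(R_{(k+1)})e^{-N_k/4}$ converges for every $n$. So the sums of the increments converge, in all these weighted norms, to very rapidly decreasing functions $h$ and $f_1,f_2,\dots$. The function $h$ vanishes for $r\leq R_{(0)}$, and it tends to $0$ in $C^\infty$ as $N_0\to\infty$. The increments of $h$ have disjoint supports, so $g=e^{2h}g_0$ is admissible. Lemma~\ref{lem:geo} gives (1).

Let $g^{(k)}$ and $f_i^{(k)}$ be the data entering stage $k$. The metrics $g$ and $g^{(k)}$ agree on the disc $\{r\leq R_{(k)}\}$, which is convex for both and contains $\supp f_i^{(k)}$. Therefore $\sup|I_gf_i^{(k)}|\leq\ep_k^3$. By Lemma~\ref{lem:geo}(2),
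$$
\sup|I_g(f_i-f_i^{(k)})|\leq C\sup(1+r)^2|f_i-f_i^{(k)}|\to0.
$$
Thus $I_gf_i=0$.

Finally let $f=\sum_{i\leq n}t_if_i$ with $t_j\neq0$. For $k\geq n$, evaluate $f$ at the point given by Proposition~\ref{prp:step}(3) for the index $j$ at stage $k$. The increments of the earlier stages vanish there. That of stage $k$ has modulus at least $|t_j|\ep_k^2Q_k^{-C}$, and the later ones add up to $O(e^{-Q_k/4})$. So $f$ is nonzero at this point for all large $k$, and these points tend to infinity. The $f_i$ are thus linearly independent, and their span has the properties in (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
Choose an integer $n>\alpha'$ and apply Theorem~\ref{thm:main} with $\alpha=\alpha'/n$. Pull back the metric and a nonzero function in the kernel by the covering $(r,\theta)\mapsto(r,n\theta)$ of $\{r>1\}$. Modify both in $\{r<2\}$ so that they extend smoothly to $\RR^2$. The new link has length $2\pi\alpha'$. Every complete geodesic in $\{r>2\}$ projects to a complete geodesic of $g$, so the integral over it vanishes.
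\end{proof}

\end{document}
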